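\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\newcommand{\beps}{\boldsymbol{\epsilon}}

\begin{document}

\title{The local Gross--Prasad conjecture for special orthogonal groups: a short passage from tempered to generic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\bigskip

Let $F$ be a finite extension of ${\mathbb Q}_p$. Consider two non-degenerate quadratic spaces $(V,q)$ and $(V',q')$ over $F$, of dimensions $d>d'$, with special orthogonal groups $G$ and $G'$. Assume that $V$ is the orthogonal sum of $V'$, some hyperbolic planes and an anisotropic line $Fv_0$, and put $\nu_0=(-1)^dq(v_0,v_0)/2$. A pair of irreducible representations $\sigma$ of $G(F)$ and $\sigma'$ of $G'(F)$ has a Gross--Prasad multiplicity $m(\sigma,\sigma')$, defined in 1.2. Waldspurger computed it for tempered representations in [W], and M\oe glin and Waldspurger extended the answer to generic $L$-packets in [MW1]. We give a shorter proof of this extension.

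Put $W_{DF}=W_F\times SL(2,{\mathbb C})$. For $d$ odd, the set $\Phi(G)$ of Langlands parameters consists of the symplectic representations of $W_{DF}$ of dimension $d-1$. For $d$ even, it consists of the orthogonal representations of dimension $d$ whose determinant is the discriminant character of $V$, taken up to $SO(d,{\mathbb C})$-conjugacy. A parameter decomposes as
$$\varphi=\varphi_0\oplus\bigoplus_{j=1}^t\bigl(\varphi_j|.|^{b_j}\oplus\check\varphi_j|.|^{-b_j}\bigr),\qquad b_1>\dots>b_t>0,$$
where $\varphi_0,\dots,\varphi_t$ are tempered. For $j\geq1$, let $d_j=\dim\varphi_j$ and let $\pi(\varphi_j)$ be the representation of $GL(d_j,F)$ with parameter $\varphi_j$. If $V$ has no isotropic subspace of dimension $d_1+\dots+d_t$, the packet $\Pi^G(\varphi)$ is empty. Otherwise $G$ has a Levi subgroup $GL(d_1)\times\dots\times GL(d_t)\times G_0$, and $\Pi^G(\varphi)$ consists of the Langlands quotients of the {\it standard modules}
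$$\pi(\varphi_1)|.|^{b_1}\times\dots\times\pi(\varphi_t)|.|^{b_t}\times\sigma_0,\qquad\sigma_0\in\Pi^{G_0}(\varphi_0).$$
Let $S(\varphi)$ be the centralizer of $\varphi$ in $Sp(d-1,{\mathbb C})$ or $SO(d,{\mathbb C})$. It has the same component group as $S(\varphi_0)$. The members $\sigma(\varphi_0,\epsilon)$ of the tempered packet are labelled by certain characters $\epsilon$ of this group, and $\sigma(\varphi,\epsilon)$ denotes the corresponding Langlands quotient. Let $\underline G$ be the quasi-split inner form of $G$. The parameter $\varphi$ is {\it generic} if some member of $\Pi^{\underline G}(\varphi)$ has a Whittaker model of some type.

Fix a non-trivial character $\psi$ of $F$. For two representations $\varphi,\varphi'$ of $W_{DF}$ of even dimension, one symplectic and the other orthogonal, put
$$E(\varphi,\varphi')=\varepsilon(1/2,\varphi\otimes\varphi',\psi)\,(\det\varphi)(-1)^{\dim\varphi'/2}\,(\det\varphi')(-1)^{\dim\varphi/2}.$$
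The Gross--Prasad characters of the two component groups are given on involutions $s\in S(\varphi)$ and $s'\in S(\varphi')$ by
$$\beps(s)=E(\varphi^{s=-1},\varphi'),\qquad\beps'(s')=E(\varphi,\varphi'^{\,s'=-1}).$$
Put $\mu(G,G')=1$ if both groups are quasi-split, and $\mu(G,G')=-1$ if not.

Our standing hypotheses are those of [MW1]. They are the endoscopic classification of tempered representations ([W] 4.2, 4.3, normalized by $\nu_0$ as in [W] 4.8; the part we use directly is stated in 2.1), and the results on the twisted local trace formula on which [W] relies. The following is the main theorem of [MW1]. It is proved in section 3.

\ass{Theorem}{Let $\varphi\in\Phi(G)$ and $\varphi'\in\Phi(G')$ be generic.

(i) The standard modules of all members of $\Pi^G(\varphi)$ and of $\Pi^{G'}(\varphi')$ are irreducible.

(ii) If $E(\varphi,\varphi')=-\mu(G,G')$, then $m$ vanishes on $\Pi^G(\varphi)\times\Pi^{G'}(\varphi')$.

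(iii) If $E(\varphi,\varphi')=\mu(G,G')$, then $(\beps,\beps')$ labels a pair in $\Pi^G(\varphi)\times\Pi^{G'}(\varphi')$. The multiplicity $m$ is $1$ on this pair and $0$ on all the others.}

For tempered $\varphi$ and $\varphi'$, assertions (ii) and (iii) are [W] theorem 4.9. We call this the {\it tempered theorem} and start from it, as [MW1] does. Two things must be added: induction in Langlands order preserves multiplicities, and (i).

Section 1 proves the first. In [MW1] it is split into two inequalities. One comes from a filtration going back to [GGP] theorem 15.1. The other requires the convergence and rational continuation of integrals of matrix coefficients. Both use a separate analytic treatment of unitary induction. But the central characters which kill $\Hom$ on the unwanted pieces of the filtration also kill $\Ext^1$, so the filtration gives an equality at once, unitary induction included. This use of $\Ext$ is not new: see Prasad [P1] and [P2] \S11, where the argument of [MW1] is carried over to $\Ext$ groups, Chan [Cha] for linear groups, and R. Chen [Che]. Section 1 is an economical arrangement of these ideas. As in [MW1], an auxiliary representation adjusts the dimensions. We twist it by the largest exponent present, so that a single lemma both inserts and removes it.

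The main simplification is the proof of (i) in section 2. M\oe glin and Waldspurger establish an irreducibility criterion in terms of linked segments ([MW1] 2.4--2.14) and then apply Mui\'c's standard module theorem [Mu]. The closest earlier argument to ours is Heiermann's [H]. Following [Mu] and [HM], he uses the Borel--Wallach inequality between Langlands exponents. He combines it with a comparison of Plancherel measures across a packet, the description of discrete series by residue points, the tempered $L$-function theorem and the standard module theorem. We keep the inequality and argue in the opposite direction. Among the parameters with the same infinitesimal character as $\varphi$, take one whose Langlands exponent is shortest. Its standard modules have no room for a second constituent, so they are irreducible, and hence its packet is generic. A generic representation is determined by its infinitesimal character, so this parameter is $\varphi$. The only theorem on reducibility points that enters is Shahidi's, for a generic cuspidal representation of a maximal Levi subgroup. Mui\'c's theorem for our groups comes out as a consequence.

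The auxiliary lemmas of section 2 are known, and we include their proofs. Lemmas 2.2 and 2.3 follow [MW1] 2.2 and 2.3. Lemmas 2.5 and 2.6 are versions of results of Jiang and Soudry [JS]. The proof of lemma 2.5 uses M\oe glin's relation between Jordan blocks and reducibility, expounded in [X]; Lo [L] deduces the same lemma from the Gross--Prasad--Rallis conjecture. An irreducibility statement parallel to the first step of 2.7 is derived from the $p$-adic Kazhdan--Lusztig hypothesis in [BCFZ] proposition 3.1.

\section{Multiplicities of induced representations}

\subsection{Notation}

We identify groups with their groups of $F$-points. Representations are smooth, and $\check\sigma$ or $\sigma^\vee$ is the smooth dual. Parabolic induction $\Ind$ and the Jacquet functors $r_P$ are normalized. Compact induction $\ind$ is not normalized. For a representation $\pi$ of a linear group we write $\pi|.|^b=\pi\otimes|\det|^b$. We use the following facts from [Z]: an irreducible tempered representation of a linear group is generic, and a product $\pi_1\times\pi_2$ of two such representations is irreducible and tempered.

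Let $X\subset V$ be isotropic of dimension $k\geq1$. Its stabilizer $P_X$ in $G$ has Levi quotient $GL(k)\times G_1$, where $G_1=SO(V_1)$ and $V_1\simeq X^\perp/X$. Its modulus is
$$\delta_{P_X}=|\det|^{d-k-1}.\eqno(1)$$
We write $\tau\times\sigma_1=\Ind_{P_X}^G(\tau\otimes\sigma_1)$, and similarly with several linear factors. Changing $X$, or the identification of $X^\perp/X$ with $V_1$, replaces this representation by an $O(V)$-conjugate.

Fix a uniformizer $\varpi$, and let $A$ be a representation of a product $GL(k)\times M$. We say that $A$ {\it has exponents} $\geq c$ if the central element $\varpi$ of $GL(k)$, acting on $A$, is annihilated by a non-zero polynomial whose roots have absolute values $|\varpi|^{ke}$ with $e\geq c$. Other inequalities are understood in the same way. By Casselman's criterion, $r_{P_X}\sigma$ has exponents $\geq0$ if $\sigma$ is tempered of finite length. The same is true of the Jacquet module of a tempered representation of $GL(n)$ along the upper triangular parabolic subgroup of type $(k,n-k)$, for $1\leq k\leq n$.

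\subsection{The multiplicities}

Call a pair of quadratic spaces {\it relevant} if their dimensions have different parities and the even one is Witt equivalent to the sum of the odd one and the line $\langle2\nu_0\rangle$. The pair $(V,V')$ of the introduction is relevant. Adding hyperbolic planes to either space, or removing them, preserves relevance. In this section $(V,V')$ is any relevant pair.

Suppose $d>d'$ and write $d=d'+2r+1$. Then $V\simeq V'\oplus Z$, where $Z$ has a basis $v_{-r},\dots,v_r$ with $q(v_0,v_0)=2(-1)^d\nu_0$, $q(v_i,v_{-i})=1$ for $i\neq0$, and all other products zero. Let $U$ be the unipotent radical of the stabilizer of the flag $\langle v_r\rangle\subset\dots\subset\langle v_r,\dots,v_1\rangle$. The character
$$\psi_U(u)=\psi\Bigl(\sum_{i=0}^{r-1}q(uv_i,v_{-i-1})\Bigr)$$
extends to the unimodular group $G'U$, trivially on $G'$. For representations $\sigma$ of $G$ and $\sigma'$ of $G'$, let $U$ act trivially on $\sigma'$ and put
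$$\beta(\sigma,\sigma')=\beta(\sigma',\sigma)=\dim\Hom_{G'U}(\sigma\otimes\sigma',\psi_U).$$
Rescaling the $v_i$ shows that $\beta$ does not depend on $\psi$. For admissible $\sigma'$, the Gross--Prasad multiplicity is $m(\sigma,\sigma')=\beta(\sigma,\check\sigma')$. We have:

\medskip
(1) $\beta(\sigma,\sigma')$ is unchanged if $\sigma$ is conjugated by $O(V)$, or $\sigma'$ by $O(V')$.
\medskip

Indeed, $O(V')$ normalizes $G'U$ and fixes $\psi_U$, so conjugating both representations by the same element of $O(V')$ preserves $\beta$. Moreover, the orthogonal group of the odd-dimensional space acts by inner automorphisms. These two remarks give (1). Thus $\beta$ depends neither on the isomorphism $V\simeq V'\oplus Z$ nor on the choices made in 1.1.

The irreducible representations of an orthogonal group are self-dual ([MVW] chapter 4, II.1). So an irreducible representation of $G'$ is $O(V')$-conjugate to its dual, and (1) gives:

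\medskip
(2) $m(\sigma,\sigma')=\beta(\sigma,\sigma')$ if $\sigma$ and $\sigma'$ are irreducible.

\subsection{Representations in standard form}

A representation of $G$ is {\it in standard form} if it is given as
$$\sigma=\pi_1|.|^{b_1}\times\dots\times\pi_t|.|^{b_t}\times\sigma_0,\qquad b_1\geq\dots\geq b_t\geq0,$$
with the $\pi_i$ and $\sigma_0$ irreducible and tempered. We call $\sigma_0$ its {\it core}. We put $b(\sigma)=b_1$, with $b(\sigma)=0$ if $t=0$. For $G'$ we use the same letters with primes. The goal of this section is the following statement, which is proposition 1.3 of [MW1].

\ass{Proposition}{If $\sigma$ and $\sigma'$ are in standard form, then $\beta(\sigma,\sigma')=\beta(\sigma_0,\sigma'_0)$.}

\subsection{A vanishing lemma}

\ass{Lemma}{Let $\sigma'$ be a representation of $G'$ in standard form. Let $P'$ be the stabilizer of an isotropic subspace of $V'$ of dimension $k\geq1$, and let $A$ be a representation of its Levi quotient $M'$ with exponents $>b(\sigma')$. Then
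$$\Ext^i_{G'}\bigl(\sigma',(\Ind_{P'}^{G'}A)^\vee\bigr)=0\quad\text{for all }i\geq0.$$}

Proof. We first check that $r_{P'}\sigma'$ has exponents $\geq-b(\sigma')$. The geometric lemma filters it by pieces indexed by certain Weyl group elements, which do not depend on the $b'_j$. If all the $b'_j$ are replaced by $0$, then $\sigma'$ is tempered and every piece has exponents $\geq0$. Weyl group elements are signed permutations. Restoring the $b'_j$ therefore multiplies the action of $\varpi\in GL(k)$ on a given piece by $|\varpi|^{c_1+\dots+c_k}$, where each $c_l$ lies in $\{0,\pm b'_1,\dots,\pm b'_{t'}\}$. The bound follows.

The functors $r_{P'}$ and $\Ind_{P'}^{G'}$ are exact and adjoint, and $(\Ind A)^\vee=\Ind\check A$. So the group in the statement is $\Ext^i_{M'}(r_{P'}\sigma',\check A)$. Since $\check A$ has exponents $<-b(\sigma')$, the central element $\varpi$ is annihilated on the two arguments by coprime polynomials. It acts on $\Ext^i$ in the same way through either argument. Hence $\Ext^i=0$. $\square$

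\subsection{Removing a linear factor}

\ass{Lemma}{Suppose $d=d'+1$. Let $\sigma'$ be a representation of $G'$ in standard form, and let $\sigma=\pi|.|^b\times\sigma_1$ be a representation of $G$, where $\pi$ is an irreducible tempered representation of $GL(n)$ and $\sigma_1$ is any representation of $G_1$. If $b\geq b(\sigma')$, then
$$\beta(\sigma,\sigma')=\beta(\sigma_1,\sigma').$$}

Proof. Put $\tau=\pi|.|^b$. For $0\leq k\leq n$, let $\tau_k$ be its Bernstein--Zelevinsky derivative of order $n-k$. This is the representation of $GL(k)$ on the Whittaker coinvariants, for $GL(n-k)$, of the Jacquet module of type $(k,n-k)$. Thus $\tau_n=\tau$, the space $\tau_0$ is a line, and $\tau_k$ has exponents $\geq b$ for $k\geq1$.

We shall show that $\sigma|_{G'}$ has a finite filtration of the following kind. One quotient is
$$\ind_{G_1U'}^{G'}(\sigma_1\otimes\psi_{U'}),\eqno(1)$$
where $(U',\psi_{U'})$ is attached by 1.2 to the pair $(V',V_1)$. Each of the others has the form
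$$\tau_k|.|^{1/2}\times A_k,\qquad1\leq k\leq n,\eqno(2)$$
for some representation $A_k$ of a special orthogonal group.

This implies the lemma. For a representation $Y$ of $G'$ we have $\Hom_{G'}(Y\otimes\sigma',{\mathbb C})=\Hom_{G'}(\sigma',Y^\vee)$, and $Y\mapsto Y^\vee$ is exact. Lemma 1.4 applies to the quotients (2), because $b+1/2>b(\sigma')$. By the long exact sequences, this $\Hom$ space is the same for $Y=\sigma|_{G'}$ as for $Y$ equal to (1). In the second case, Frobenius reciprocity for the unimodular groups $G_1U'\subset G'$ identifies it with $\Hom_{G_1U'}(\sigma'\otimes\sigma_1,\psi_{U'}^{-1})$, which has dimension $\beta(\sigma_1,\sigma')$.

\medskip
{\it The orbits.} We have $V=V'\oplus Fv_0$. The representation $\sigma$ is a space of sections over a $G$-orbit ${\cal X}$ of $n$-dimensional isotropic subspaces of $V$. The subspaces contained in $V'$ form a closed subset, which is a union of at most two compact $G'$-orbits. By 1.1(1) for $G$ and for $G'$, the sections over each of these form a representation (2) with $k=n$, where $A_n$ is a restriction of $\sigma_1$.

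The open complement ${\cal U}$ is not empty: $G$ acts irreducibly on $V$ if $d\geq3$, and $V'$ is anisotropic if $d=2$. Take $X\in{\cal U}$ as base point. Choose a basis $e_1,\dots,e_{n-1}$ of $X'=X\cap V'$, and complete it to a basis of $X$ by a vector $e_n=v_0+v'_0$ with $v'_0\in V'$. Then $v'_0$ is orthogonal to $X'$, and $q(v'_0,v'_0)=-q(v_0,v_0)=2(-1)^{d'}\nu_0$. So there is an orthogonal decomposition
$$V'=(X'\oplus X'')\oplus Fv'_0\oplus V_1,$$
with $X''$ isotropic and dual to $X'$, and $V_1\simeq X^\perp/X$.

Let $\tilde X\in{\cal U}$. Choose a linear isomorphism $X\to\tilde X$ preserving the linear form $q(.,v_0)$. By Witt's theorem it extends to an isometry $h$ of $V$ fixing $v_0$. If $V_1\neq0$, we can make $\det h=1$ by composing with an element of $O(V_1)$. If $V_1=0$, then $\det h=1$ already, because $X$ and $\tilde X$ are Lagrangians in the same $G$-orbit. Hence ${\cal U}$ is a single $G'$-orbit.

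An element of $G'$ stabilizes $X$ exactly when it stabilizes $X'$ and fixes $v'_0$ modulo $X'$. The stabilizer is therefore $H=(GL(X')\times G_1)N'$, where $N'$ is the unipotent radical of the stabilizer of $X'$ in $G'$. Its actions on $X$ and on $X^\perp/X$ give a surjection $H\to R\times G_1$, where $R\subset GL(n)$ is the group of matrices with last row $(0,\dots,0,1)$. The sections supported in ${\cal U}$ form the subrepresentation
$$\ind_H^{G'}\bigl((\tau|.|^{(d-n-1)/2})|_R\otimes\sigma_1\bigr).\eqno(3)$$

\medskip
{\it The open orbit.} For $0\leq k\leq n-1$, let $R_k\subset R$ be the group of matrices $\left(\begin{smallmatrix}g&*\\0&u\end{smallmatrix}\right)$ with $g\in GL(k)$ and $u$ upper unitriangular. Let $\psi_k$ be its character $\psi(\sum u_{i,i+1})$. By [BZ] 3.5, $\tau|_R$ has a filtration with quotients
$$\ind_{R_k}^R\bigl(\tau_k|.|^{(n-k)/2}\otimes\psi_k\bigr),\qquad0\leq k\leq n-1.$$
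Let $H_k$ be the inverse image of $R_k\times G_1$ in $H$. Compact induction is exact and transitive, so (3) has a filtration with quotients
$$Y_k=\ind_{H_k}^{G'}\bigl(\tau_k|.|^{(d-k-1)/2}\otimes\psi_k\otimes\sigma_1\bigr).$$

For $k=0$ we have $H_0=G_1U'$, where $U'$ is the unipotent radical of the stabilizer in $G'$ of the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_{n-1}\rangle$. The character $\psi_0$ is that of 1.2, with $e_1,\dots,e_{n-1},v'_0$ in the roles of $v_r,\dots,v_1,v_0$. So $Y_0$ is (1).

For $k\geq1$, let $P'_k$ be the stabilizer in $G'$ of $X_k=\langle e_1,\dots,e_k\rangle$, with Levi factor $GL(k)\times G'_k$ and unipotent radical $N'_k$. The group $N'_k$ acts trivially on $X_k$ and on $X_k^\perp/X_k$, and $X_k\subset X\subset X^\perp\subset X_k^\perp$. Hence $N'_k$ lies in $H_k$ and acts trivially on the representation being induced. Also $GL(k)\subset H_k\subset P'_k$. So $H_k=(GL(k)\times J_k)N'_k$ with $J_k=H_k\cap G'_k$. Finally $|.|^{(d-k-1)/2}=\delta_{P'_k}^{1/2}|.|^{1/2}$ by 1.1(1). Inducing in stages through $P'_k$ shows that $Y_k$ has the form (2), with $A_k=\ind_{J_k}^{G'_k}(\psi_k\otimes\sigma_1)$. $\square$

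\subsection{Proof of proposition 1.3}

We first note:

\medskip
(1) lemma 1.5 holds whenever $d\leq d'+1$.
\medskip

Indeed, if $d<d'$, choose any irreducible tempered representation $\pi_*$ of $GL((d'+1-d)/2)$. Apply the lemma to each of the two expressions
$$\pi_*|.|^b\times\sigma=(\pi_*\times\pi)|.|^b\times\sigma_1.$$
The multiplicity of this representation with $\sigma'$ is then equal both to $\beta(\sigma,\sigma')$ and to $\beta(\sigma_1,\sigma')$.

We prove the proposition by induction on $(\max(d,d'),\min(d,d'))$, ordered lexicographically. By symmetry assume $d>d'$. There is nothing to prove if $t=t'=0$.

Suppose $t'\geq1$ and $b'_1\geq b(\sigma)$. By (1), with the two groups exchanged, we may delete the first factor of $\sigma'$ without changing $\beta$. This keeps $d$ and the cores, and lowers $d'$.

In the remaining case, $t\geq1$ and $b_1\geq b(\sigma')$. Write $\sigma=\pi_1|.|^{b_1}\times\sigma_1$. Put $\sigma''=\pi_*|.|^{b_1}\times\sigma'$, where $\pi_*$ is an irreducible tempered representation of $GL((d-1-d')/2)$; if $d'=d-1$, put $\sigma''=\sigma'$. Then $\sigma''$ is in standard form for a space of dimension $d-1$, its core is $\sigma'_0$, and $b(\sigma'')\leq b_1$. We have
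$$\beta(\sigma,\sigma')=\beta(\sigma,\sigma'')=\beta(\sigma_1,\sigma''),$$
by (1) with the groups exchanged and then by lemma 1.5. The last pair has the same cores as the first, and its larger dimension is $d-1$. In both cases the induction hypothesis applies. $\square$

\section{Minimal parameters and irreducibility}

\subsection{Parameters and transfer}

In this section parameters are taken up to isomorphism of representations of $W_{DF}$. Let $\bar\Pi^G(\varphi)$ be the set of $O(V)$-conjugates of the members of $\Pi^G(\varphi)$. By the admitted classification, these sets partition the irreducible representations of $G$. We write $\varphi_\sigma$ for the parameter of $\sigma$. We identify cuspidal representations of linear groups with irreducible representations of $W_F$. Let $S_a$ be the irreducible representation of $SL(2,{\mathbb C})$ of dimension $a$, with $S_0=0$.

A tempered parameter is {\it discrete} if it cannot be written as $\xi\oplus\varphi_1\oplus\check\xi$ with $\xi\neq0$. This means that it is a sum of distinct irreducible representations $\rho_i\otimes S_{a_i}$, each self-dual of the same sign as the sum. The split group $SO(2)$ has no discrete parameter. We regard its characters as induced from $GL(1)\times SO(0)$, and do not call them cuspidal.

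For tempered $\varphi$, let $\Theta^G_\varphi$ be the sum of the characters of the members of $\Pi^G(\varphi)$, averaged over $O(V)/G$. Its irreducible constituents are the members of $\bar\Pi^G(\varphi)$, with positive coefficients. The admitted classification includes the following identities.

\medskip
(1) The character $\Theta^G_\varphi$ is stable. If $G$ is quasi-split, its transfer to the twisted linear group of rank $\dim\varphi$ is a non-zero multiple of the twisted character of $\pi(\varphi)$. In general, $\Theta^G_\varphi$ is a non-zero multiple of the transfer of $\Theta^{\underline G}_\varphi$.
\medskip

We also use three general properties of transfer, which are used in [MW1] as well.

\medskip
(2) Twisted transfer is injective on stable $O(V)$-invariant virtual characters.

(3) Both transfers commute with parabolic induction. A stable character induced from a Levi subgroup of $\underline G$ with no counterpart in $G$ transfers to $0$.

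(4) Both transfers commute with semisimplified Jacquet functors.
\medskip

In (3) and (4), characters are averaged under the orthogonal groups, equalities hold up to non-zero constants, and the Levi subgroup $GL(k)\times G_1$ corresponds to the twisted Levi subgroup of type $(k,\dim\varphi-2k,k)$. For (2) and (3), see [A] 2.1 and 2.2 in the twisted case; (3) is the descent formula for induced characters. Property (4) comes from Casselman's formula for the character of a Jacquet module: see [MW2] 4.2 and [X] \S6 and appendix C in the twisted case, and [Hi] for inner forms.

\subsection{Two properties of tempered packets}

\ass{Lemma}{Let $\varphi\in\Phi(G)$ be tempered.

(i) If $\varphi=\xi\oplus\varphi_1\oplus\check\xi$, each member of $\bar\Pi^G(\varphi)$ is, up to $O(V)$-conjugacy, a subquotient of $\pi(\xi)\times\sigma_1$ for some $\sigma_1$ with parameter $\varphi_1$. In particular, cuspidal representations have discrete parameters.

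(ii) Suppose that $\varphi$ is discrete. Let $\rho|.|^x\otimes\sigma_1$ be an irreducible representation of the Levi quotient of $P_X$, with $\rho$ unitary cuspidal and $x$ real. It occurs in $r_{P_X}\sigma$ for some $\sigma\in\bar\Pi^G(\varphi)$ if and only if $a=2x+1$ is an integer $\geq2$, $\rho\otimes S_a$ occurs in $\varphi$, and the parameter of $\sigma_1$ is
$$\varphi^-=\varphi-\rho\otimes S_a+\rho\otimes S_{a-2}.$$}

Proof. Suppose first that $G$ is quasi-split. In case (i) we have $\pi(\varphi)=\pi(\xi)\times\pi(\varphi_1)\times\pi(\check\xi)$. By 2.1(1), (2) and (3), $\Theta^G_\varphi$ is proportional to the average of the character induced from $\pi(\xi)\otimes\Theta^{G_1}_{\varphi_1}$.

In case (ii), write $\varphi=\bigoplus\rho_i\otimes S_{a_i}$. Then $\pi(\varphi)$ is the product of the representations $\pi(\rho_i\otimes S_{a_i})$. The Jacquet modules of the $i$-th factor are obtained by cutting the sequence $\rho_i|.|^{(a_i-1)/2},\dots,\rho_i|.|^{-(a_i-1)/2}$ into consecutive pieces ([Z] 9.5). Consider a term $\rho|.|^x\otimes\pi_1\otimes\check\rho|.|^{-x}$ in a Jacquet module of $\pi(\varphi)$. By the geometric lemma, its first factor is the beginning of some sequence $i$, and its last factor is the end of some sequence $j$. Hence
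$$(\rho_i,a_i)=(\rho,2x+1)=(\check\rho_j,a_j).$$
Since $\varphi$ is discrete, $i=j$, and then $a_i\geq2$. When such an $i$ exists there is exactly one such term, with $\pi_1=\pi(\varphi^-)$. By 2.1(1), (2) and (4), the coefficient of $\rho|.|^x$ in $r_{P_X}\Theta^G_\varphi$ is then a non-zero multiple of $\Theta^{G_1}_{\varphi^-}$. When no such $i$ exists, this coefficient is zero.

By 2.1(1), (3) and (4), these identities pass from $\underline G$ to any $G$; in (i), the packet is empty if the Levi subgroup does not exist. All the characters involved have non-negative coefficients, so the lemma follows by comparing constituents. $\square$

\subsection{The infinitesimal character}

For a representation $\varphi$ of $W_{DF}$, define a representation $\lambda(\varphi)$ of $W_F$ additively by
$$\lambda(\rho\otimes S_a)=\rho|.|^{(a-1)/2}\oplus\rho|.|^{(a-3)/2}\oplus\dots\oplus\rho|.|^{-(a-1)/2}.$$
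For an irreducible representation $\sigma$ of $G$ or of a linear group, put $\lambda(\sigma)=\lambda(\varphi_\sigma)$. For a linear group this is the sum of the cuspidal support.

\ass{Lemma}{Let $\sigma$ be an irreducible subquotient of $\rho_1\times\dots\times\rho_k\times\sigma_c$, where all the factors are irreducible and cuspidal. Then
$$\lambda(\sigma)=\lambda(\sigma_c)\oplus\bigoplus_{i=1}^k(\rho_i\oplus\check\rho_i).$$
In particular, $\lambda$ is constant on the irreducible subquotients of a standard module.}

Proof. By uniqueness of the cuspidal support, the right side depends only on $\sigma$. We argue by induction on $d$, and may assume that $\sigma$ is not cuspidal. It is enough to realize $\sigma$ as a subquotient of one representation $\tau\times\sigma_1$, with $\tau$ and $\sigma_1$ irreducible and $\dim V_1<d$, such that $\lambda(\sigma)=\lambda(\tau)\oplus\lambda(\sigma_1)\oplus\lambda(\check\tau)$.

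If $\sigma$ is not tempered, take for $\sigma_1$ the core of its standard module and for $\tau$ a suitable subquotient of the product of the linear factors. The equality holds by the definition of $\varphi_\sigma$. If $\varphi_\sigma$ is tempered and not discrete, use lemma 2.2(i). If $\varphi_\sigma$ is discrete, embed $\sigma$ in some $\rho|.|^x\times\sigma_1$ with $\rho$ unitary cuspidal and $\sigma_1$ irreducible, and use lemma 2.2(ii). $\square$

\subsection{Whittaker models}

In 2.4--2.6, $G$ is quasi-split. Fix a maximal isotropic flag in $V$, a maximal torus of the Borel subgroup stabilizing it, and a non-degenerate character $\chi$ of the unipotent radical of that Borel subgroup. Inductions are taken along subflags of this flag. ``Generic'' refers to $\chi$, or to its restriction to the Levi subgroup concerned.

Conjugation by $O(V)$ preserves genericity. This is clear for $d$ odd. For $d$ even, $\chi$ is a character $\psi_U$ as in 1.2, for some line $V'$ and some value of $\nu_0$, and the reflection in that line fixes it.

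We use the following three results.

\medskip
(1) A representation induced from an irreducible representation of a Levi subgroup has a generic irreducible subquotient if and only if the inducing representation is generic. It then has only one ([R], [CS]).

(2) A tempered packet $\Pi^G(\varphi)$ has exactly one generic member. This is the case $d'\leq1$ of the tempered theorem; for existence see also [K] theorem 3.4.

(3) Let $GL(k)\times G_1$ be a maximal Levi subgroup of $G$, and let $\rho\otimes\sigma_1$ be an irreducible unitary generic cuspidal representation of it. Then $\rho|.|^x\times\sigma_1$ is irreducible for all real $x>1$ ([S] theorem 8.1).

\subsection{Generic cuspidal representations}

\ass{Lemma}{If $\sigma$ is irreducible, generic and cuspidal, then $\varphi_\sigma$ is trivial on $SL(2,{\mathbb C})$. Thus $\varphi_\sigma=\lambda(\sigma)$ is a sum of distinct self-dual irreducible representations of $W_F$.}

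Proof. The parameter $\varphi_\sigma$ is discrete, and we may assume it is not zero. Choose a summand $\rho\otimes S_a$ with $a$ maximal. Replacing it by $\rho\otimes S_{a+2}$ gives a discrete parameter $\varphi^+$ of a larger quasi-split group, which has $GL(\dim\rho)\times G$ as a maximal Levi subgroup. Put $x=(a+1)/2$. By lemma 2.2(ii) for $\varphi^+$, the cuspidal representation $\rho|.|^x\otimes\sigma$ occurs in a Jacquet module of a tempered representation. So $\rho|.|^x\times\sigma$ has a tempered subquotient. Its Langlands quotient is not tempered, so it is reducible. By 2.4(3), $x\leq1$, that is, $a=1$. $\square$

\subsection{Generic representations with a given infinitesimal character}

\ass{Lemma}{Two irreducible generic representations $\sigma$ and $\tilde\sigma$ of $G$ with $\lambda(\sigma)=\lambda(\tilde\sigma)$ are $O(V)$-conjugate.}

Proof. After conjugation by $O(V)$, $\sigma$ is a subquotient of some $\rho_1\times\dots\times\rho_k\times\sigma_c$ with cuspidal factors, and $\sigma_c$ is generic by 2.4(1). Lemmas 2.3 and 2.5 give
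$$\lambda(\sigma)=\varphi_{\sigma_c}\oplus\bigoplus_{i=1}^k(\rho_i\oplus\check\rho_i),$$
and show that $\varphi_{\sigma_c}$ is the sum of the self-dual irreducible representations which occur in $\lambda(\sigma)$ with odd multiplicity. So $\lambda(\sigma)$ determines $\varphi_{\sigma_c}$. By 2.4(2), it determines $\sigma_c$ up to conjugation by the orthogonal group. It then determines the $\rho_i$, up to their order and the replacement of some of them by their duals. All these changes are realized by elements of $O(V)$.

Hence an $O(V)$-conjugate of $\tilde\sigma$ has the same cuspidal support as $\sigma$. These two representations are generic subquotients of $\rho_1\times\dots\times\rho_k\times\sigma_c$, so they are isomorphic by 2.4(1). $\square$

\subsection{Minimal parameters}

The group $G$ is again arbitrary. For $\varphi$ decomposed as in the introduction, put
$$\|\varphi\|^2=\sum_{j=1}^td_jb_j^2.$$
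Then $\|\varphi_\sigma\|$ is the length of the Langlands exponent $\nu_\sigma$ of $\sigma$, for the usual Weyl-invariant scalar product.

We recall a basic property of the Langlands classification ([BW] XI.2, in particular 2.13). The representation $\sigma$ occurs once in its standard module. For any other irreducible subquotient $\tilde\sigma$, the difference $\nu_\sigma-\nu_{\tilde\sigma}$ is a non-zero combination of positive roots with non-negative coefficients. Since $\nu_{\tilde\sigma}$ is dominant, it follows that
$$\|\varphi_\sigma\|^2-\|\varphi_{\tilde\sigma}\|^2=\|\nu_\sigma-\nu_{\tilde\sigma}\|^2+2(\nu_\sigma-\nu_{\tilde\sigma},\nu_{\tilde\sigma})>0.\eqno(1)$$

Only finitely many elements of $\Phi(G)=\Phi(\underline G)$ have a given infinitesimal character. Call $\varphi$ {\it minimal} if $\|\varphi\|\leq\|\tilde\varphi\|$ for every $\tilde\varphi\in\Phi(G)$ with $\lambda(\tilde\varphi)=\lambda(\varphi)$.

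\ass{Proposition}{(i) If $\varphi$ is minimal, the standard modules of all members of $\bar\Pi^G(\varphi)$ and of $\bar\Pi^{\underline G}(\varphi)$ are irreducible.

(ii) A parameter is generic if and only if it is minimal.}

Proof. Suppose that the standard module of such a member $\sigma$ is reducible. It then has an irreducible subquotient $\tilde\sigma\not\simeq\sigma$. Lemma 2.3 gives $\lambda(\varphi_{\tilde\sigma})=\lambda(\varphi)$, and (1) gives $\|\varphi_{\tilde\sigma}\|<\|\varphi\|$. This contradicts minimality and proves (i).

For (ii) we work on $\underline G$. Let $\varphi^\circ$ be minimal and let $\chi$ be any non-degenerate character. By 2.4(2), one of the standard modules of $\bar\Pi^{\underline G}(\varphi^\circ)$ has a $\chi$-generic core. This module is irreducible by (i), and hence $\chi$-generic by 2.4(1). Call it $\sigma^\circ$. In particular, $\varphi^\circ$ is generic.

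Conversely, suppose that $\sigma\in\Pi^{\underline G}(\varphi)$ is $\chi$-generic. Choose a minimal $\varphi^\circ$ with $\lambda(\varphi^\circ)=\lambda(\varphi)$, and form $\sigma^\circ$ with the same $\chi$. By lemma 2.6, $\sigma$ and $\sigma^\circ$ are conjugate under the orthogonal group. So $\varphi\simeq\varphi^\circ$, and $\varphi$ is minimal. $\square$

\section{Proof of the theorem}

Let $G$, $G'$ and the generic parameters $\varphi$, $\varphi'$ be as in the introduction. Assertion (i) of the theorem follows from proposition 2.7, applied to $G$ and to $G'$.

We next compare the signs with those of the tempered parts. The function $E$ is symmetric, and multiplicative under direct sums in each variable. If $\eta$ is self-dual of even dimension and $\xi$ is arbitrary, the functional equation of $\varepsilon$-factors gives
$$\varepsilon(1/2,(\xi\oplus\check\xi)\otimes\eta,\psi)=\det(\xi\otimes\eta)(-1)=(\det\eta)(-1)^{\dim\xi}.$$
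Therefore
$$E(\xi\oplus\check\xi,\eta)=1.\eqno(1)$$
It follows that $E(\varphi,\varphi')=E(\varphi_0,\varphi'_0)$. Every component of $S(\varphi)$ contains an involution of $S(\varphi_0)$, extended by the identity, and likewise for $\varphi'$. So (1) also shows that $(\varphi,\varphi')$ and $(\varphi_0,\varphi'_0)$ have the same characters $\beps$ and $\beps'$.

Suppose that the Levi subgroup attached to one of the parameters does not exist; say it is $\varphi$, the other case being identical. Then $G$ is not quasi-split, so $\mu(G,G')=-1$. The anisotropic kernel of $V$ has dimension $3$ or $4$. In the first case $\varphi_0=0$. In the second case $\varphi_0$ is orthogonal of dimension $0$ or $2$ with trivial determinant. In both cases $\varphi$ has the form $\xi\oplus\check\xi$, and $E(\varphi,\varphi')=1$ by (1). We are thus in case (ii) of the theorem, which holds because $\Pi^G(\varphi)$ is empty.

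Suppose finally that both Levi subgroups exist. The spaces of $G_0$ and $G'_0$ form a relevant pair, with the same $\nu_0$ and the same anisotropic kernels as $V$ and $V'$. In particular $\mu(G,G')=\mu(G_0,G'_0)$. By (i), the representations $\sigma(\varphi,\epsilon)$ and $\sigma'(\varphi',\epsilon')$ are equal to their standard modules. Proposition 1.3 and 1.2(2) give
$$m\bigl(\sigma(\varphi,\epsilon),\sigma'(\varphi',\epsilon')\bigr)=m\bigl(\sigma(\varphi_0,\epsilon),\sigma'(\varphi'_0,\epsilon')\bigr)$$
for all labels $\epsilon$ and $\epsilon'$, where on the right the larger of the two groups plays the role of $G$. Assertions (ii) and (iii) now follow from the tempered theorem for $(\varphi_0,\varphi'_0)$. $\square$

\medskip
{\bf Remark.} Sections 1 and 2 never distinguish a representation from its conjugates under the full orthogonal group. The proof therefore also gives the variant of the theorem in which, for even orthogonal groups, the tempered classification is admitted only up to this conjugation, as in [A].

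\bigskip

{\bf Bibliography}

\bigskip

[A] J. Arthur: {\it The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publ. 61 (2013)

[BCFZ] K. Balodis, C. Cunningham, A. Fiori, Q. Zhang: {\it Representations of $p$-adic groups and orbits with smooth closure in a variety of Langlands parameters}, arXiv:2504.04163

[BZ] I. Bernstein, A. Zelevinsky: {\it Induced representations of reductive $p$-adic groups I}, Ann. Sc. ENS 10 (1977), p.441-472

[BW] A. Borel, N. Wallach: {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, AMS (2000)

[CS] W. Casselman, J. Shalika: {\it The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), p.207-231

[Cha] K. Y. Chan: {\it Ext-multiplicity theorem for standard representations of $(GL_{n+1},GL_n)$}, arXiv:2104.11528

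[Che] R. Chen: {\it Ext-analogues of Gan--Gross--Prasad models vanish for tempered representations}, arXiv:2303.12619

[GGP] W. T. Gan, B. Gross, D. Prasad: {\it Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), p.1-109

[H] V. Heiermann: {\it A note on standard modules and Vogan $L$-packets}, Manuscripta Math. 150 (2016), arXiv:1504.04524

[HM] V. Heiermann, G. Mui\'c: {\it On the standard modules conjecture}, Math. Z. 255 (2007), p.847-853

[Hi] K. Hiraga: {\it On functoriality of Zelevinski involutions}, Compositio Math. 140 (2004), p.1625-1656

[JS] D. Jiang, D. Soudry: {\it The local converse theorem for $SO(2n+1)$ and applications}, Annals of Math. 157 (2003), p.743-806

[K] T. Konno: {\it Twisted endoscopy and the generic packet conjecture}, Israel J. Math. 129 (2002), p.253-289

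[L] C.-H. Lo: {\it On the generic case of Jiang's conjecture}, arXiv:2610.41765

[MVW] C. M\oe glin, M.-F. Vign\'eras, J.-L. Waldspurger: {\it Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291 (1987)

[MW1] C. M\oe glin, J.-L. Waldspurger: {\it La conjecture locale de Gross-Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012), p.167-216

[MW2] C. M\oe glin, J.-L. Waldspurger: {\it Sur le transfert des traces d'un groupe classique $p$-adique \`a un groupe lin\'eaire tordu}, Selecta Math. 12 (2006), p.433-515

[Mu] G. Mui\'c: {\it A proof of Casselman-Shahidi's conjecture for quasi-split classical groups}, Canad. Math. Bull. 44 (2001), p.298-312

[P1] D. Prasad: {\it Ext-analogues of branching laws}, arXiv:1306.2729

[P2] D. Prasad: {\it Homological aspects of branching laws}, arXiv:2302.03492

[R] F. Rodier: {\it Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Symp. Pure Math. 26 (1973), p.425-430

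[S] F. Shahidi: {\it A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Annals of Math. 132 (1990), p.273-330

[W] J.-L. Waldspurger: {\it La conjecture locale de Gross-Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux}, Ast\'erisque 347 (2012), p.103-165

[X] B. Xu: {\it On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017), arXiv:1504.08364

[Z] A. Zelevinsky: {\it Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sc. ENS 13 (1980), p.165-210

\end{document}
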